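# The second front in the modified Cahn–Hilliard model: exact velocity selection and divergence of the wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic pattern created by a front in the modified Cahn–Hilliard model is unstable, and a second front can invade it. The velocity of that front has been predicted by a heuristic marginal stability argument. We prove that the prediction is exact for the full nonlinear equation, for every value $a>0$ of the model parameter and every pattern of sufficiently long wavelength. For an open set of steplike initial conditions the front is located at the marginal stability position, with a logarithmic delay, up to a bounded error for all times. The velocity is given in closed form with an exponentially small relative error. The front annihilates every kink and leaves the uniform state behind. Thus the wavelength behind the second front is already infinite for values of $a$ at which the wavelength selected by the first front is finite.

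## I. INTRODUCTION

Marginal stability obtains the velocity of a front entering an unstable state from a saddle point of the linear dispersion relation [1,2]. The answer is correct for pulled fronts and wrong for pushed ones. The linearization alone cannot decide which case occurs.

Montagne, Amengual, Hernández-García and San Miguel [3] extended the criterion to periodic unstable states, in order to explain a second front seen in simulations of the modified Cahn–Hilliard (MCH) model. They evaluated it for patterns of small amplitude. They left open its rigorous validity, and whether the wavelength behind the second front diverges at a finite value of the parameter $a$.

The closest later results are due to Scheel. For the Allen–Cahn equation he constructed fronts that invade periodic states, and proved their stability for small amplitude or large speed [4]. For the Cahn–Hilliard equation he computed linear speeds numerically and constructed period-doubling fronts at every positive speed [5]. This does not determine which speed is selected. Selection with a logarithmic delay is known for Fisher–KPP equations, including periodic ones [6,7], where the maximum principle holds. Without that principle, it has been proved under spectral hypotheses for pulled fronts entering uniform states [8]. Selection is also known for pushed pattern-forming fronts in the FitzHugh–Nagumo system [9]. See [10] for a recent review.

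Here we prove selection for the second front itself: the equation is of fourth order, and the invaded state is periodic and strongly nonlinear. We use the familiar description by attracting kinks [11–13], whose annihilation has been treated rigorously for second-order equations [14]. Our diffusive tails follow the ideas of [6,7,15].

Two further steps are needed. First, the attraction accelerates the instability and makes kinks collide in finite time, so a pushed front might be expected. An explicit supersolution excludes this. Second, the corrections to the kink equations do not preserve order, and they act for an infinite time. We control them with an order-preserving scheme that matches the exact dispersion relation to second order at the saddle point.

Section II states the result. Section III follows the kinks through their collisions, and Section IV derives the dispersion relation. Section V constructs upper and lower barriers, and Section VI completes the proof. Section VII lists open questions.

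## II. THE MODEL AND THE RESULT

After scaling, the MCH model is

$$\psi_t=(a-\partial_x^2)F(\psi),\qquad F(\psi)=\psi_{xx}+\psi-\psi^3 . \tag{2.1}$$

Let $\psi_q$, with $q=\pi/\ell$, be the solution of $F=0$ that has a maximum at $x=0$ and zeros at $(j+\frac12)\ell$. The linearization about it has period $\ell$. For a Bloch band $\epsilon(k)$, the marginal stability equations of [3] are

$$\epsilon'(k^*)=-iv^*,\qquad \mathrm{Re}\,[\epsilon(k^*)+ik^*v^*]=0 . \tag{2.2}$$

Put $H(x)=\tanh(x/\sqrt2)$, $G=(a-\partial_x^2)^{-1}$, and

$$m=\langle H',GH'\rangle=\int_{-\infty}^{\infty}\frac{\pi k^2\,dk}{(a+k^2)\sinh^2(\pi k/\sqrt2)},\qquad \omega=\frac{16\sqrt2}{m}\,e^{-\sqrt2\ell}.$$

Let $\eta_0=1.54340\ldots$ be the positive root of $\eta_0\tanh(\eta_0/2)=1$.

**Theorem.** Let $a$ range over a compact subset of $(0,\infty)$. There are $\ell_0,\varepsilon_0,c_0,C>0$ such that the following holds for every $\ell\ge\ell_0$.

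(i) For $|\mathrm{Im}\,k|\le3/\ell$ there is exactly one Bloch eigenvalue with real part above $-c_0$, namely
$$\epsilon(k)=\omega\,[\,2+2\cos k\ell+O(e^{-c_0\ell})\,].$$
Equations (2.2) have a solution $k^*=i\eta/\ell$ with real $\eta=\eta_0+O(e^{-c_0\ell})$. It maximizes $\mathrm{Re}\,\epsilon$ on its horizontal line, and

$$v^*=\frac{32\sqrt2\,\sinh\eta_0}{m}\,\ell e^{-\sqrt2\ell}\,[\,1+O(e^{-c_0\ell})\,]. \tag{2.3}$$

(ii) Suppose that $|\psi(x,0)-1|\le\varepsilon_0$ for $x<0$, and $|\psi(x,0)-\psi_q(x)|\le\varepsilon_0e^{-x}$ for $x\ge0$. With the exact $v^*$ and $\eta$ of (2.2), set

$$X(t)=v^*t-\frac{3\ell}{2\eta}\ln(1+\omega t).$$

Then the solution is global, and for all $t\ge0$

$$|\psi-1|\le Ce^{-c_0t}+Ce^{-c_0(X-C\ell-x)}\qquad(x\le X-C\ell), \tag{2.4}$$

$$|\psi-\psi_q|\le C\,\frac{x-X}{\ell}\,e^{-\eta(x-X)/\ell}\qquad(x\ge X+C\ell). \tag{2.5}$$

The wavenumber $q_i(a)$ that marginal stability assigns to the first front is positive for $a<a_1=7+4\sqrt3$, and tends to zero as $a\uparrow a_1$ [3,16]. This gives the following consequence.

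**Corollary.** There is $a_2<a_1$ such that, for $a_2<a<a_1$, the second front entering $\psi_{q_i(a)}$ from the data in (ii) moves at the velocity (2.2) and leaves the uniform state.

In the proof, constants are independent of $\ell$, which is chosen last. The symbol $\delta$ denotes a positive quantity bounded by $Ce^{-c_0\ell}$ for some $C,c_0>0$, and may change from line to line.

## III. KINKS AND THEIR ANNIHILATION

We replace the cubic outside $[-3,3]$ by a smooth function with bounded derivatives. The estimates will show that the solution never leaves this interval.

Consider $v_t=(a-\partial_x^2)(v_{xx}+Vv+g)$ with $V$ bounded, on a fixed interval $0\le t\le T$. The kernel of $e^{t(a-\partial_x^2)\partial_x^2}$, differentiated $k$ times, has exponentially weighted $L^1$ norm $O(t^{-k/4})$. Duhamel's formula therefore gives

$$\sup\,e^{\kappa'|x-x_0|}|v|\le C\sup\,e^{\kappa'|x-x_0|}\big(|v(x,0)|+|g|\big),\qquad|\kappa'|\le1 . \tag{3.1}$$

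The same bound holds for $v_x$ at time $T$.

### A. One time step

Take increasing positions $x_j$, where $j$ runs through a union of pairs $\{2i,2i+1\}$. Assume that all spacings are at least $d_0-1$, with $d_0$ large. Define

$$H_j=(-1)^{j+1}H(x-x_j),\qquad K=1+\sum_i(H_{2i}+H_{2i+1}).$$

Let $r_j$ and $r_{j-1}$ denote $e^{-\sqrt2d}$ for the lengths $d$ of the intervals to the right and to the left of $x_j$. For $\psi=K+w$, put $p_j=\langle w,GH_j'\rangle/m$. One step of duration $T$ is defined by

$$x_j^+=x_j+\frac{16T}{m}(r_j-r_{j-1})-p_j,\qquad w^+=\psi(T)-K^+ . \tag{3.2}$$

This is an exact representation of the solution. To measure local sizes we use

$$[w](x)=\sup_{x'}e^{-\kappa|x-x'|}|w(x')|,\qquad R(x)=\sup_j r_je^{-\kappa\,\mathrm{dist}(x,\ \text{interval }j)},\qquad S=[w]+R .$$

**Lemma 1.** There are $T,\kappa,\gamma,\varepsilon_1,C>0$, independent of $d_0$, with the following property. If $S\le\varepsilon_1$ at every kink, then

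$$|w^+|\le\tfrac12[w]+CR\quad\text{wherever }S\le\varepsilon_1,\qquad|p_j^+|\le CS(x_j)^{1+\gamma}. \tag{3.3}$$

*Proof.* The operator $(a-\partial_x^2)F'(H)$ is sectorial on bounded uniformly continuous functions, with essential spectrum $(-\infty,-2a]$. Its other eigenfunctions decay exponentially. It is symmetric and nonpositive for the product $\langle\cdot,G\,\cdot\rangle$, and its kernel is spanned by $H'$. Its semigroup therefore converges exponentially to the projection $H'\langle\cdot,GH'\rangle/m$ [17]. Choose $T$ so that the difference has norm at most $1/16$, and so that the semigroups about $\pm1$ do too.

Let $\Gamma$ be the linearized propagator about $K$ over time $T$, and put $B_Kw=\Gamma w-\sum_jp_jH_j'$. On a long interval around any point, $K$ is close to the nearest kink or to a constant. By (3.1), $\|B_K\|\le1/8$ for large $d_0$. Moreover, $B_K$ is exponentially localized at a fixed rate. Hence $|B_Kw|\le\frac14[w]$ when $\kappa$ is small.

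Expanding in the exponential tails of the kinks gives $|F(K)|\le CR$. By (3.1), $|\psi-K|\le CS$ during the step. Consequently $w^+=B_Kw+O(R+S^2)$, which proves the first bound.

Near $x_j$, the part of $F(K)$ linear in the tails is $3(1-H_j^2)(K-H_j)$. Since $6\int(1-H^2)e^{\sqrt2x}H'\,dx=16$, we have

$$\langle F(K),H_j'\rangle=-16(r_j-r_{j-1})+O(R(x_j)^{3/2}). \tag{3.4}$$

Now use $G\psi_t=F(\psi)$, $F'(H_j)H_j'=0$, and $|K-H_j|\le C\min(1,R(x_j)e^{\sqrt2|x-x_j|})$. They give

$$\langle\psi(T)-K,GH_j'\rangle=mp_j-16T(r_j-r_{j-1})+O(S(x_j)^{1+\gamma}).$$

By (3.2), $\langle K^+-K,GH_j'\rangle$ has the same expansion, because overlaps between different kinks are bounded by a positive power of $R(x_j)$. Subtracting proves the second bound. ∎

Write $\psi_q=K+w_q$, with $x_j=(j+\frac12)\ell$ for all $j\in\mathbb Z$. Then $\|w_q\|_\infty\to0$ as $\ell\to\infty$, and $p_j=0$ by symmetry. This is a fixed point of (3.2), so Lemma 1 gives

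$$\|w_q\|_\infty\le Ch,\qquad h:=\omega T .$$

### B. Collisions

Put $r_*=e^{-\sqrt2d_0}$.

**Lemma 2.** Let $K$ consist of one pair of width in $[d_0-1,d_0]$, and let $|w|\le Cr_*e^{-\kappa\,\mathrm{dist}(x,\text{pair})}$. If $d_0$ is large, the solution starting at $K+w$ stays in $[-2,2]$. It is within $\varepsilon_1/4$ of $1$ at a time $n_0T$ independent of the data.

*Proof.* The energy $\mathcal E=\int[\frac12\psi_x^2+\frac14(1-\psi^2)^2]\,dx$ satisfies $\dot{\mathcal E}\le-a\|F\|_2^2$. Let $\mathcal E_0=2\sqrt2/3$ be the energy of one kink, and let $r\ge r_*$ belong to the pair. Integrating (3.4) over the width and using (3.1), we find at time $T$

$$\mathcal E=2\mathcal E_0-8\sqrt2\,r+O(r_*^{3/2})\le2\mathcal E_0-r_* .$$

Since $\mathcal E\ge\int|1-\psi^2||\psi_x|\,dx/\sqrt2$, this implies $|\psi|<2$.

At such energies, $\|F\|_2$ is bounded below as long as $\|\psi-1\|_\infty$ is bounded below. Otherwise, suitable translates would converge locally to a finite-energy stationary solution other than $1$. That limit is $-1$ or a kink. Either one forces a passage from $1$ to near $-1$ and back, which costs $2\mathcal E_0$ in the limit.

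Thus $\psi$ enters any given neighborhood of $1$ within a bounded time. Linear stability of $1$ then keeps it close. ∎

### C. The kink equations

We start with $x_j=(j+\frac12)\ell$ for $j\ge0$, and iterate (3.2). When the width of a pair first falls below $d_0$, we delete it from $K$ and include it in $w$. We call it *colliding* for the next $n_0$ steps.

As long as different pairs remain at least $\ell-2$ apart,

$$[w^n](x)\le C\varepsilon_02^{-n}e^{-\kappa\max(x,0)}+\sum_{k\le n}2^{k-n}\Big(CR^k(x)+C'\!\!\sum_{\text{colliding at }k}\!\!e^{-\kappa\,\mathrm{dist}(x,\text{pair})}\Big). \tag{3.5}$$

Here only $C'$ depends on $d_0$.

To prove this by induction, consider the moment of a deletion. By (3.5), within distance $\ell/3$ of the pair the field differs by $O(\delta)$ from data allowed in Lemma 2. By (3.1), it follows the isolated solution up to $O(\delta)$, within distance $\ell/4$, for $n_0$ steps. During these steps $S$ exceeds $\varepsilon_1$ only at bounded distance from the pair, which accounts for the last term. Afterwards $S\le\varepsilon_1$ there again. Everywhere else, including at the surviving kinks, $S\le C(\varepsilon_0+r_*)+\delta\le\varepsilon_1$, and Lemma 1 applies.

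Write $x_j=(j+\frac12)\ell+(-1)^jy_j/\sqrt2$, with $y_j=+\infty$ for absent kinks. Let $j'$ be the partner of $j$, and let $j''$ be its other neighbor. Then (3.2) becomes

$$y_j^{n+1}=y_j^n+h\,[\,f_j(y^n)+\Pi_j^n\,],\qquad f_j=P_j-Q_j=e^{y_j+y_{j'}}-e^{-y_j-y_{j''}} . \tag{3.6}$$

The error is $\Pi_j=(-1)^{j+1}\sqrt2\,p_j/h$, plus $O(h^2)$ if an adjacent interval spans a deleted pair. The function $f_j$ is increasing in all its arguments. Its linearization at zero is convolution with $A=(1,2,1)$.

## IV. MARGINAL STABILITY OF THE PERIODIC STATE

### A. Expansion of the step

Consider states near $\psi_q$, with all kinks present. Put $\beta=\gamma/4$ and $W=h^{\beta-1}(w-w_q)$. Regard $y_j$ as located at $(j+\frac12)\ell$, and let

$$N(x)=\sup_{x'}e^{-10|x-x'|/\ell}(|y|+|W|)(x').$$

For $|y|,|W|\le1/2$ we claim

$$W^+=BW+B_1y+O(N^2),\qquad\Pi^+=B_2W+B_3y+O(\delta N^2), \tag{4.1}$$

where the operators are linear and satisfy

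$$|BW|\le\tfrac12[W],\qquad|B_1y|+|B_2W|+|B_3y|\le\delta N .$$

The bound on $B$ follows from the proof of Lemma 1, since $\psi_q-K=O(h)$. On the unit ball, Lemma 1 also gives $\Pi^+=O(h^{\gamma/2})$ and $W^+|_{W=0}=O(h^\beta)$. All derivatives of the unscaled step are bounded uniformly in $\ell$, so all derivatives of these two functions are $O(h^{-1})$.

Apply the interpolation inequality

$$\|g^{(i)}\|\le C_k\|g\|^{1-i/k}(\|g\|+\|g^{(k)}\|)^{i/k}$$

along lines, with $k$ large. It shows that the first two derivatives of both functions are $O(\delta)$. The remaining part $W^+-W^+|_{W=0}$ has bounded derivatives.

We use these bounds for data within a large fixed number of periods from $x$. For data at a larger distance $d$, (3.1) and the decay of $GH'$ bound the derivatives by $Ch^{-1}e^{-\kappa d}$. Together these estimates prove (4.1).

The step commutes with $\psi(x)\mapsto-\psi(x-\ell)$, so its linearization commutes with translation by $\ell$. Hence

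$$\mathcal K_1=B_3,\qquad\mathcal K_k=B_2B^{k-2}B_1\quad(k\ge2)$$

are lattice convolutions, with $|\mathcal K_k(i)|\le\delta\,2^{-k}e^{-10|i|}$.

### B. The dispersion relation

For a kernel $\alpha$, write $\hat\alpha(\nu)=\sum_i\alpha(i)e^{\nu i}$. Consider Bloch modes $y_j\propto e^{-\nu j}$ with $|\mathrm{Re}\,\nu|\le4$. For $|\Lambda|\ge0.9$ we can eliminate $W$, because $\|B\|\le1/2$. Such a $\Lambda$ belongs to the spectrum of the linearized step exactly when

$$\Lambda=1+h\Big[\hat A(\nu)+\sum_{k\ge1}\hat{\mathcal K}_k(\nu)\Lambda^{-k}\Big]. \tag{4.2}$$

By Rouché's theorem there is one root. It is simple and analytic in $\nu$, and has the form

$$\Lambda=e^{h\sigma(\nu)},\qquad\sigma(\nu)=2+2\cosh\nu+O(\delta).$$

The map

$$(y,W)\mapsto\sum_jy_jH'(x-x_j)/\sqrt2+h^{1-\beta}W$$

is onto, and it intertwines the linearized step with the linearized flow of (2.1). It does not annihilate the eigenvector, whose $W$ component is small. Thus $\Lambda$ is the only multiplier of that flow with modulus at least $0.9$.

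The Bloch spectrum is real for real $k$. By continuity in $k$, this fixes the logarithm and gives $\epsilon(i\nu/\ell)=\omega\sigma(\nu)$.

For real $\nu$ near $\eta_0$, the function $\sigma(\nu)/\nu$ has a nondegenerate minimum at $\eta=\eta_0+O(\delta)$. Put

$$c=\sigma(\eta)/\eta=\sigma'(\eta)=2\sinh\eta_0+O(\delta),\qquad D=\sigma''(\eta)/2>0 .$$

Then $k^*=i\eta/\ell$ and $v^*=\omega\ell c$ solve (2.2). By Cauchy's estimates, $\mathrm{Re}\,\sigma(\eta+i\theta)$ has its only maximum on $|\theta|\le\pi$ at $\theta=0$. This proves part (i).

### C. An order-preserving approximation

Choose the kernel $\alpha$, supported on $\{-1,0,1\}$, so that

$$1+h\hat\alpha(\nu)=e^{h\sigma(\nu)}+O((\nu-\eta)^3). \tag{4.3}$$

These are three nonsingular linear equations, and their solution is $\alpha=A+O(\delta)$.

Put $\mathcal K_0=A-\alpha$. The linear effect omitted by the scheme $y\mapsto y+h\alpha*y$ is $\sum_{k\ge0}\mathcal K_k*y^{n-k}$. Its response to an impulse that has evolved under this scheme for $k$ steps is

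$$\mathcal G_k=\sum_{l=0}^k\mathcal K_l*(1+h\alpha)^{*(k-l)} .$$

We claim that, with $s=1+kh$,

$$e^{\eta(i-ckh)}\,|\mathcal G_k(i)|\le\delta\,s^{-2}\exp\big(-|i-ckh|/\sqrt s\,\big). \tag{4.4}$$

Indeed, the symbol of $\mathcal G_k$ at $\nu=\eta+\theta$ is

$$(1+h\hat\alpha)^k\Big[\sum_{l\ge0}\hat{\mathcal K}_l(1+h\hat\alpha)^{-l}+O\big(\delta(2/3)^k\big)\Big].$$

The sum is analytic and $O(\delta)$. By (4.2) and (4.3) it has a triple zero at $\theta=0$, so it is $O(\delta|\theta|^3)$.

The kernel $e^{\eta(i-ch)}(1+h\alpha)(i)$ is a probability distribution with mean $ch$ and variance $2Dh$. Hence, for $|\mathrm{Re}\,\theta|\le1$ and $|\mathrm{Im}\,\theta|\le\pi$,

$$|1+h\hat\alpha|\,e^{-ch\,\mathrm{Re}\,\nu}\le\exp\big(Ch(\mathrm{Re}\,\theta)^2-c_0h(\mathrm{Im}\,\theta)^2\big).$$

Fourier inversion on the lines $\mathrm{Re}\,\theta=\pm s^{-1/2}$ gives (4.4).

## V. UPPER AND LOWER BARRIERS

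### A. A supersolution for colliding kinks

Put

$$E=e^{\eta_0}=4.68050\ldots,\qquad b=E+E^{-1}=4.89415\ldots,\qquad\sigma_0=2+b .$$

Define

$$U_o(s)=s\quad(s\le\tfrac38),\qquad U_o(s)=\tfrac{11}{8}(8s/3)^{0.3}-1\quad(s\ge\tfrac38).$$

Let $U_e(s)=s-s^2/4$ on $[0,0.2]$. Continue it continuously to $[0.2,1.8]$ by solving $\sigma_0sU_e'-2U_e=1.8\sqrt s$. Numerically, this part is $1.24389\sqrt s-0.36628\,(5s)^{2/\sigma_0}$. For $s>1.8$ put $U_e=1$. Finally, set

$$\Delta_e=\sigma_0sU_e'-2U_e+2-2\sqrt{(1+U_o(Es))(1+U_o(s/E))},$$

$$\Delta_o=\sigma_0sU_o'-2U_o-2+2\sqrt{(1-U_e(Es))(1-U_e(s/E))}.$$

**Lemma 3.** On $[0,1.8]$ we have $U_e\le s-s^2/4$ and $\Delta_e\ge0$. On $[0,3/8]$ we have $\Delta_o\ge s^2/2$. For $s>3/8$ we have $\Delta_o\ge0.06$, even if the square root is omitted. At corners these statements hold for both one-sided derivatives.

*Proof.* On $[0.2,1.8]$, the derivative of $s^{-2/\sigma_0}(s-s^2/4-U_e)$ has the sign of

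$$b\sqrt s-\tfrac12(\sigma_0-1)s^{3/2}-1.8 .$$

This is concave in $\sqrt s$ and positive at $s=0.2$. The minimum of the original function is therefore at an endpoint. It vanishes at $0.2$, and $U_e(1.8)<0.977<0.99$. This proves the first claim.

For $s\le3/8$ we have $Es<1.76$. The root in $\Delta_o$ is then at least $(1-Es/2)(1-s/(2E))$, which gives $\Delta_o\ge s^2/2$. For $s>3/8$, use $\Delta_o\ge(0.3\sigma_0-2)(1+U_o)$.

It remains to treat $\Delta_e$. The maximum of $U_o(s)-s$ is attained at $s=\frac38(1.1)^{10/7}$ and is below $0.003$. Thus $U_o(s)\le s+0.022s^2$ and $U_o(s)\le1.008s$.

For $s\le0.2$, the product under the root is at most

$$1+bs+1.51s^2\le\big(1+\tfrac12bs-\tfrac14(\sigma_0-1)s^2\big)^2 .$$

The inequality holds because the right side is at least $1+bs+(3.04-7.22s)s^2$. This gives $\Delta_e\ge0$ on $[0,0.2]$.

For $0.2\le s\le1.8$, put $u=\sqrt s$. It suffices to show that

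$$2.933\,u^{0.6}(1+0.216u^2)\le(1+0.9u)^2 .$$

The derivative of the right side divided by the left side has the sign of

$$-0.6+1.26u-0.5616u^2-0.11664u^3\le-0.6+1.355u-0.771u^2<0 .$$

Here we used $u(u-0.9)^2\ge0$, and the last quadratic has negative discriminant. So only $s=1.8$ needs checking. There the left side is below $4.86$ and the right side is above $4.87$. ∎

We now make a substitution analogous to the tau function of the Toda lattice. Attach a number $\zeta_j>0$ to the interval between kinks $j$ and $j+1$. Put $\Sigma_j=1-U_e(\zeta_j)$ for even $j$, and $\Sigma_j=1+U_o(\zeta_j)$ for odd $j$. Define

$$\bar y_j=\tfrac12\ln(\Sigma_{\rm odd}/\Sigma_{\rm even}), \tag{5.1}$$

using the two intervals adjacent to kink $j$. Both kinks of a pair have $\bar y=\infty$ when its $\zeta$ exceeds $1.8$. All finite values of $\bar y$ are uniformly bounded.

The factor $P$ or $Q$ belonging to interval $j$ equals $\sqrt{\Sigma_{j-1}\Sigma_{j+1}}/\Sigma_j$. Therefore, when $\zeta_j=e^{\sigma_0\tau-\eta_0j}$,

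$$\partial_\tau\bar y_j-f_j(\bar y)=\frac{\Delta_o}{2\Sigma_{\rm odd}}+\frac{\Delta_e}{2\Sigma_{\rm even}}\ge c_0\zeta_j^2 \tag{5.2}$$

wherever $\bar y_j$ is finite. This strict inequality is what makes the front pulled.

### B. Diffusive tails

Use the slow time $\tau=\tau_0+nh$ and the moving coordinate

$$\xi_j=j-c(\tau-\tau_0)+\frac{3}{2\eta}\ln\frac{\tau}{\tau_0}.$$

Extend $\xi$ to all $x$ by $j=x/\ell-\frac12$. Let

$$\mathcal M(\xi,\tau)=(1+|\xi|)^{-5/4}(1+|\xi|/\sqrt\tau)^{-2}.$$

For $y=e^{-\eta\xi}Z(\xi,\tau)$, Taylor's formula and (4.3) give

$$\frac{y^{n+1}-y^n}{h}-\alpha*y^n=e^{-\eta\xi+c\eta h}\,(\mathcal PZ+\text{remainder}),\qquad\mathcal P=\partial_\tau-D\partial_\xi^2-\frac3{2\tau}.$$

The remainder is bounded by a constant times the local size of $Z_{\xi\xi\xi}$, $Z_\xi/\tau$, $Z/\tau^2$, $Z_\tau/\tau$, $Z_{\xi\tau}$ and $Z_{\tau\tau}$.

With $\rho=\xi/\sqrt{D\tau}$, take

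$$Z_\pm=\xi e^{-\rho^2/4}\pm L^{1/4}\big[\xi^{3/4}(1+\rho)^{-4}-M\tau^{-1/8}\xi e^{-\rho^2/4}\big].$$

The first term is annihilated by $\mathcal P$. For $g=\rho^{3/4}(1+\rho)^{-4}$,

$$\mathcal P(\tau^{3/8}g)=\tau^{-5/8}\big(-g''-\tfrac12\rho g'-\tfrac98g\big).$$

The expression in parentheses behaves as $\frac3{16}\rho^{-5/4}$ at zero and as $\frac12\rho^{-13/4}$ at infinity. The term containing $M$ contributes a positive multiple of $M\tau^{-5/8}\rho e^{-\rho^2/4}$. For a large fixed $M$ we thus have $\pm\mathcal PZ_\pm\ge c_0L^{1/4}\mathcal M$ on $\xi\ge1$.

For $\xi\ge L/2$, the remainder is $O(L^{-1}+\tau_0^{-3/8})L^{1/4}\mathcal M$. We take $L$ large, and then $\tau_0$ much larger, so that it is negligible. We then also have:

- the logarithmic derivatives of $Z_+$ are $O(1/L)$ for $\xi\ge L/2$;
- $Z_-<0$ on $[L-4,L-1]$;
- $Z_-\ge1/8$ on $[L+1,L+4]$.

The upper barrier is (5.1) with

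$$\zeta_j=L^{-1}e^{-\eta\xi_j}Z_+(\xi_j+L,\tau).$$

It is set to infinity on pairs with $\xi_{2i}\le-2$. The lower barrier is

$$\underline y_j=\mu e^{-\eta\xi_j}Z_-(\xi_j+L_1,\tau),$$

and is used for $\xi_j+L_1\ge L-3$. We choose $L_1>L+5$ so large that $\underline y_j<0$ for all $j\ge0$ at the initial time. We then choose $\mu>0$ small, so that in particular $|\underline y|\le1$.

**Lemma 4.** On their ranges, the barriers satisfy

$$\frac{\bar y^{n+1}-\bar y^n}{h}\ge f(\bar y^n)+(\alpha-A)*\bar y^n+c_0e^{-\eta\xi}\mathcal M,$$

$$\frac{\underline y^{n+1}-\underline y^n}{h}\le f(\underline y^n)+(\alpha-A)*\underline y^n-c_0e^{-\eta\xi}\mathcal M .$$

On any fixed bounded range of $\xi$, the terms containing $\alpha-A$ may be omitted. They are to be omitted next to an infinite value.

*Proof.* For $\underline y$, the linear margin dominates $f(\underline y)-A*\underline y$, which is quadratic, once $\mu$ is small.

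The linear part of $\bar y_j$ is $\frac12(\zeta_{j-1}+\zeta_j)$, and it has the required margin. The nonlinear part of the residual is a sum of contributions from two intervals. Each depends on its own $\zeta$, on $\partial_\tau\ln\zeta$, and on the two ratios to the neighboring $\zeta$'s.

The last three quantities differ from $\sigma_0,E,E^{-1}$ by $O(1/L)+O(\delta)$. The dependence on them is Lipschitz, with constant $O(\zeta^2)$. The jump of $U_e$ causes no difficulty, because it affects $\Delta_o$ only for $s>3/8$, where we omit the root.

By (5.2), the nonlinear part is therefore at least $c_0\zeta^2/2$. This absorbs the time discretization and the action of $\alpha-A$ on the nonlinear part, both of which are $O(\delta\zeta^2)$. On a bounded range of $\xi$ the margins are bounded below, which proves the last assertion. ∎

## VI. SELECTION OF THE SECOND FRONT

We prove the following statement by induction on $n$, with a constant $L_2$ determined below.

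**(H)** Every surviving kink has $\xi_j\ge-L_2$ and $-1\le y_j\le\bar y_j$. Moreover, $y_j\ge\underline y_j$ if $\xi_j+L_1\ge L-3$, and $y_j\ge0$ if $\xi_j+L_1\le L+3$.

It holds initially. Assume that it holds through step $n$. Then (3.5) applies, and collisions occur only where $\xi\le C$. We call $\xi<\xi_1$ the near zone and $\xi\ge\xi_1$ the far zone, where $\xi_1$ is a large constant chosen in part B.

### A. Errors in the near zone

Fix $P_1\ge1$ larger than all finite values of $P$ on the two barriers. By (H), each kink spends a bounded slow time in the near zone. We claim that, summing from its entry up to any step at which it survives,

$$\sum h|\Pi_j|\le\delta+\tfrac14\sum h(P_j-P_1)_+ . \tag{6.1}$$

Let $\mathcal A_i^k$ equal $r_{2i}$ while pair $i$ survives, $1$ while it is colliding, and $0$ afterwards. For a kink of pair $i$, (3.3), (3.5) and Jensen's inequality give

$$h|\Pi_j^n|\le\delta(h+2^{-n})+\sum_{k\le n}2^{k-n}\Big[C(\mathcal A_i^k)^{1+\gamma}+C'\sum_{i'\ne i}e^{-\kappa\ell|i-i'|/2}\mathcal A_{i'}^k\Big].$$

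Here $\mathcal A_i$ is a constant multiple of $hP_j$, and is at most $Cr_*$. After summation over time, the first term in brackets contributes at most $\delta h$ per step when $P_j\le2P_1$. Otherwise it contributes at most $Cr_*^\gamma hP_j\le hP_j/8$, provided $d_0$ is large.

This proves (6.1) with an additional term $\delta\mathcal S$. Here $\mathcal S$ is the largest sum of any $\mathcal A_i$ over a unit of slow time so far.

To bound $\mathcal S$, add (3.6) for the two members of a pair and sum over time. Since $y_j+y_{j'}\le\sqrt2\ell$ and $Q\le e^2$, we get $\sum hP_j\le C\ell+\delta\mathcal S$. Hence $\mathcal S\le C\ell+\delta\mathcal S$, so $\mathcal S\le C\ell$. This proves (6.1).

### B. Errors in the far zone

Choose $\xi_0$ so large that, on $\xi\ge\xi_0-2$, (H) gives $|y|\le1/4$ and (3.5) gives $S\le Ch$. There $W$ and $\Pi$ are $O(\delta)$. The barriers also give

$$e^{\eta\xi}|y|\le C\min\big\{\xi,\ \sqrt\tau\,(1+\xi/\sqrt\tau)^{-13/4}\big\}. \tag{6.2}$$

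Let $\check y$ and $\check W$ be $y$ and $W$ multiplied by a smooth cutoff that rises from $0$ at $\xi_0-1$ to $1$ at $\xi_0$. Set $\check y^n=0$ for $n<0$. If $\xi_1-\xi_0$ is large, locality shows that this truncation changes $W^+$ and $\Pi^+$ in the far zone by at most $\delta e^{-10\xi}$. The initial values of $W$ and $\Pi$ there obey the same bound.

We have $|\check y|\le Ce^{-3\eta\xi/4}$, and the same bound follows for $\check W$ by induction. In the near zone it holds because $W=O(\delta)$. In the far zone, the contraction in (4.1) absorbs the quadratic term if $\xi_1$ is large.

Iterating (4.1) now gives

$$\check W^n=\sum_{k\ge1}B^{k-1}B_1\check y^{n-k}+O(e^{-3\eta\xi/2}). \tag{6.3}$$

Consequently, in the far zone,

$$y^{n+1}=y^n+h\big[f(y^n)+(\alpha-A)*y^n+e^n+O(\delta e^{-3\eta\xi/2})\big],\qquad e^n=\sum_{k\ge0}\mathcal K_k*\check y^{n-k}. \tag{6.4}$$

We claim that

$$e^{\eta\xi}|e^n|\le\delta\mathcal M\qquad(\xi\ge\xi_1). \tag{6.5}$$

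Suppose inductively that $e^{\eta\xi}|e|\le\mathcal M$ at earlier steps. On the whole lattice, $\check y$ then solves the scheme with kernel $\alpha$ and a source bounded by $Che^{-\eta\xi}\mathcal M$. This bound includes the nonlinear terms and the effect of the cutoff.

Apply Duhamel's formula from the slow time $\max(\tau_0,\tau/2)$. Over this period the logarithmic shift in $\xi$ is bounded. By (4.4) and (6.2), the starting value is either zero or contributes at most

$$\delta\tau^{-1}(1+\xi/\sqrt\tau)^{-13/4}\le\delta\mathcal M$$

to $e^{\eta\xi}|e^n|$. Earlier terms in the sum defining $e^n$ satisfy the same bound, because of the factor $2^{-k}$.

For the source, separate displacements smaller and larger than $\xi/2$ in (4.4). Since $\mathcal M$ is summable in $\xi$, uniformly in $\tau$, the contribution is at most

$$\delta\int_1^\tau s^{-3/2}\big[\mathcal M(\xi,\tau)+s^{-1/2}e^{-c_0\xi/\sqrt s}\big]ds\le\delta\mathcal M .$$

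This proves (6.5) and closes its induction.

### C. Comparison

In the far zone, $f+(\alpha-A)*$ is increasing in every argument. By (6.4) and (6.5), the errors are smaller than the margins in Lemma 4. Thus both gaps, $\bar y_j-y_j$ and $y_j-\underline y_j$, increase at each step by at least a constant times $he^{-\eta\xi}\mathcal M$.

When a kink enters the near zone, both gaps therefore exceed a positive constant independent of $\ell$. For kinks that start in or close to that zone, the initial gaps provide this constant.

In the near zone, while $\bar y_j$ is finite, we have $P_j\le P_1$. By the monotonicity of $f$, Lemma 4 and (6.1), the upper gap can decrease by at most $\delta$. Hence $y_j\le\bar y_j$ persists.

For the lower bound, sum from the entry into the near zone and define

$$\tilde y_j=y_j^{\rm entry}-\delta+\sum h\big[f_j(y)-\tfrac14(P_j-P_1)_+\big].$$

By (6.1), $\tilde y_j\le y_j$. As long as $\xi_j+L_1\ge L-2$, (H) gives

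$$f_j(y)-f_j(\underline y)\ge(P_j-P_1)_+ .$$

By Lemma 4, $\tilde y_j-\underline y_j$ therefore stays positive. In particular, $\tilde y_j\ge\mu'>0$ while $L+1\le\xi_j+L_1\le L+4$, where $\mu'$ is independent of $\ell$.

Once $\xi_j+L_1\le L+2$, the kink and both its neighbors have nonnegative $y$. Then $Q_j\le1$, and each increment of $\tilde y_j$ is at least $\frac34h(P_j-1)\ge0$. Thus $y_j\ge\mu'$ from then on. Since $\underline y_j<0$ for $L-3\le\xi_j+L_1\le L-2$, all the lower bounds on $y_j$ in (H) persist.

Finally, suppose that both members of a pair have passed this point. Then $Y=\tilde y_j+\tilde y_{j'}$ satisfies

$$Y\ge2\mu',\qquad Y^{n+1}-Y^n\ge h(e^{Y^n}-1).$$

Until deletion, $he^Y\le Cr_*\le1$. Each step therefore reduces $\int_Y^\infty du/(e^u-1)$ by at least a fixed multiple of $h$. The pair must be deleted within a slow time that depends only on $\mu'$. This determines $L_2$, independently of $\xi_0$, $\xi_1$ and $\ell$, and completes the induction.

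### D. Conclusion of the proof

The point $\xi=0$ differs from $X(t)$ by $O(\ell)$. By (H), no surviving or colliding pair lies to the left of $X(t)-C\ell$. Equation (3.5) then gives (2.4). Equations (6.2) and (6.3) give (2.5).

Estimate (3.1) extends both bounds to the times between steps. Throughout, $|\psi|<3$, so the modification of the cubic plays no role. This proves part (ii). ∎

## VII. REMARKS AND OPEN QUESTIONS

The theorem establishes the criterion of [3] for the nonlinear MCH equation at long wavelengths, where the weak coupling calculation of that paper does not apply. It also determines the state left behind. The saddle point is purely imaginary and $\epsilon(k^*)$ is real. With the Bloch label taken in the first zone, the node-counting formula of [3] then predicts an infinite wavelength, in agreement with (2.4).

The simulations in [3] show a periodic state behind the second front for small $a$. The Corollary shows that no pattern remains on an interval of $a$ below $7+4\sqrt3$. We have not located the transition between these behaviors, and $\ell_0$ is not explicit.

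As in the analysis of [3], the invaded pattern is taken to be a stationary periodic solution. Following both fronts from one initial condition remains open here. The proof also leaves out $a=0$, where mass conservation removes the spectral gap used in Lemma 1.

---

[1] G. Dee and J. S. Langer, Phys. Rev. Lett. **50**, 383 (1983).

[2] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[3] R. Montagne, A. Amengual, E. Hernández-García, and M. San Miguel, *Multiple front propagation into unstable states*, arXiv:patt-sol/9312001.

[4] A. Scheel, *Coarsening fronts*, Arch. Ration. Mech. Anal. **181**, 505 (2006).

[5] A. Scheel, *Spinodal decomposition and coarsening fronts in the Cahn–Hilliard equation*, arXiv:1210.4444.

[6] M. Bramson, Mem. Amer. Math. Soc. **44**, no. 285 (1983).

[7] F. Hamel, J. Nolen, J.-M. Roquejoffre, and L. Ryzhik, J. Eur. Math. Soc. **18**, 465 (2016).

[8] M. Avery and A. Scheel, Commun. Amer. Math. Soc. **2**, 172 (2022).

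[9] M. Avery, P. Carter, and B. de Rijk, arXiv:2603.24851.

[10] M. Avery, M. Holzer, and A. Scheel, *Selection mechanisms in front invasion*, arXiv:2512.07764.

[11] K. Kawasaki and T. Ohta, Physica A **116**, 573 (1982).

[12] J. Carr and R. L. Pego, Commun. Pure Appl. Math. **42**, 523 (1989).

[13] D. Antonopoulou, G. Karali, and K. Tzirakis, arXiv:2105.11003.

[14] J.-P. Eckmann and J. Rougemont, Commun. Math. Phys. **199**, 441 (1998).

[15] U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000).

[16] G. Dee and W. van Saarloos, Phys. Rev. Lett. **60**, 2641 (1988).

[17] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Chaps. 1 and 5.
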